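\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{Spaces of coinvariants with a Cartan cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the coinvariants of an integrable module over an untwisted affine Lie algebra with respect to the high modes of the Chevalley currents. The cut-offs $M,N,K$ for $e,f,h$ are chosen separately. We prove a Verlinde rule and a character formula without signs when $K$ divides $M+N$, and for all $K$ at levels one and two in the simply laced types. The spaces in the fermionic formula of Feigin, Kedem, Loktev, Miwa and Mukhin are the case $\g=\slt$, $K=M+N$.
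\end{abstract}
\maketitle

\section{Introduction}

\subsection{Coinvariant spaces with three cut-offs}
Let $L_{k,l}$ be the integrable $\widehat{\mathfrak{sl}}_2$-module of level $k$ and highest weight $l$. Feigin, Kedem, Loktev, Miwa and Mukhin studied its coinvariants with respect to $e_i$ ($i\ge M$) and $f_i$ ($i\ge N$). They found the dimension in \cite{II}. In \cite[Section 3.6]{III} they expressed the character as a difference of two fermionic sums, which come from the loop Heisenberg algebra.

The subalgebra generated by these elements contains $h_i$ only for $i\ge M+N$. Here we make the cut-off for $h$ a third parameter. For $1\le K\le M+N$, let $L^{(M,N,K)}_{k,l}$ be the space of coinvariants with respect to
\[
e_i\ (i\ge M),\qquad f_i\ (i\ge N),\qquad h_i\ (i\ge K).
\]
We also replace $\slt$ by an arbitrary simple Lie algebra $\g$, with one triple of cut-offs for each simple root.

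For $\slt$, two values of the ratio $r=(M+N)/K$ were treated earlier. The value $r=1$ is that of \cite{II,III}. A second formula for it, in terms of restricted Kostka polynomials, is given in \cite{FJ2}. The value $r=2$ is the subalgebra $\slt\otimes t^K\C[t]$, up to an automorphism. Its coinvariants are described in \cite{I,FJLM}. At the other end, $K=1$ gives finite-dimensional quotients of the parafermion spaces. These are related to truncated Weyl modules, for which see \cite{FMM}.

\subsection{The Verlinde rule and the characters}
Let $[0],\dots,[k]$ be the basis of the Verlinde algebra of $\slt$, and set $[k+1]=0$. Define
\[
\Pi_r=\sum_{\ell=0}^k\sum_{j=0}^{r-1}[\ell]^{r-j}[\ell+1]^j .
\]
Put $l'=l$ for even $N$ and $l'=k-l$ for odd $N$. For $\slt$ our dimension formula reads as follows.

\begin{theorem}\label{intro}
Write $M+N=n_1+\dots+n_K$, where the $n_i$ differ by at most one. If $K$ divides $M+N$, or if $k\le2$, then $\dim L^{(M,N,K)}_{k,l}$ is the coefficient of $[l']$ in $\Pi_{n_1}\cdots\Pi_{n_K}$.
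\end{theorem}

The main result, Theorem \ref{main}, refines this to characters and extends it to every $\g$ and every highest weight. Corollary \ref{sl2} writes it out for $\slt$ as one fermionic sum, valid for every integer ratio $r$.

The whole range is not covered. If $k\ge3$ and $K$ does not divide $M+N$, we prove only that the Verlinde number is a lower bound. We do not know whether equality always holds there.

\subsection{Functional realization of dual spaces}
We do not pass to the Heisenberg algebra. Instead, we act on a vector $u$ of the dual space by the diagonal matrix with entries $v(t),v(t)^{-1}$. The result $u(v)$ is a polynomial in the first $K$ Taylor coefficients of $v$. If $M+N=rK$, then the $s$-th power of the current $f(y)$, suitably normalized, sends $u(v)$ into the ideal $(v(y),y^K)^{rs}$. From this we deduce that the lowest coefficient of $u(v)$ satisfies the defining relations of a fusion product. This bounds the character from above. A deformation of the subalgebra, as in \cite{I}, gives the opposite bound.

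The lowest coefficient is reached by repeatedly dividing by $v(0)$ or setting $v(0)=0$. These two steps adapt the recursion for fusion products used in \cite{FL,FJ2,FJLM}.

Section \ref{S2} introduces fusion products and states the main theorem. Section \ref{S3} constructs the functional realization and derives the character formulas from two propositions. The first, on ideals, is proved in Section \ref{S4}. The second, on level-restricted Kostka polynomials, is proved in Section \ref{S5}.

\section{Fusion products and the main theorem}\label{S2}

\subsection{Integrable modules and coinvariants}\label{flow}
Let $\g$ be a complex simple Lie algebra with Chevalley generators $e_a,f_a,h_a$, simple roots $\alpha_a$ and fundamental weights $\omega_a$. Set $C_{ab}=\alpha_b(h_a)$. Normalize the invariant form so that long roots have square length $2$. Fix $k\ge1$ and put $k_a=2k/(\alpha_a,\alpha_a)$. We write $x_i=x\otimes t^i$ for $x\in\g$, and $x^+=\max(x,0)$ for a number $x$.

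Let $P_k$ be the set of dominant weights of level at most $k$. The Verlinde algebra has a basis $[\lambda]$, $\lambda\in P_k$, and $(x:[\lambda])$ denotes the coefficient of $[\lambda]$ in $x$. The weight dual to $\lambda$ is $\lambda^*$.

As in \cite{III}, the integrable module $L_{k,\lambda}$ is generated from its degree zero part by the positive modes. On it $x_i$ raises the degree by $i$, and $[x_i,y_j]=[x,y]_{i+j}+jk(x,y)\delta_{i+j,0}$. Take integers $M_a,N_a,K_a$ such that
\[
1\le K_a\le n_a:=M_a+N_a .
\]
Let $\ga$ be the subalgebra generated by all $e_{a,i}$ ($i\ge M_a$), $f_{a,i}$ ($i\ge N_a$) and $h_{a,i}$ ($i\ge K_a$). Set $L^{(M,N,K)}_{k,\lambda}=L_{k,\lambda}/\ga L_{k,\lambda}$. In its character $\chi^{(M,N,K)}_{k,\lambda}$, a vector of weight $m$ and degree $d$ contributes $z^mq^d$.

It is enough to treat $N=0$. Indeed, twist $L_{k,\lambda}$ by the automorphism
\[
e_{a,i}\mapsto e_{a,i-N_a},\qquad f_{a,i}\mapsto f_{a,i+N_a},\qquad h_{a,i}\mapsto h_{a,i}+k_aN_a\delta_{i,0}.
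\]
The result is a module $L_{k,\lambda'}$, and the weights are shifted by $\xi=\sum k_aN_a\omega_a$. The quantity $2kd-|m|^2+|\lambda|^2$ is unchanged: the generators shift it equally in both gradings, and its minimum is zero in both. Hence $\chi^{(M,N,K)}_{k,\lambda}$ is obtained from $\chi^{(n,0,K)}_{k,\lambda'}$ by the substitution
\begin{equation}\label{subst}
z^m\longmapsto z^{m-\xi}\,q^{(|m-\xi|^2-|m|^2+|\lambda'|^2-|\lambda|^2)/2k}.
\end{equation}

Let $\sigma$ be the anti-involution of $\g$ which exchanges $e_a$ and $f_a$. We act on functionals on $L_{k,\lambda}$ by $(x_i\phi)(w)=\phi(\sigma(x)_iw)$. The graded dual, denoted by $\cL_\lambda$, is then the integrable module of highest weight $\lambda$ in the usual convention. On it $x_i$ lowers the degree by $i$, and $[e_{a,i},f_{a,-i}]=h_{a,0}+ik_a$.

\subsection{Fusion products and vacancy numbers}
A multipartition $\mu$ consists of one partition $\mu^{(a)}$ for each simple root. We call $a$ the colour. Set
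\[
|\mu|=\sum_a|\mu^{(a)}|\,\omega_a,\qquad D_{a,s}(\mu)=\sum_j\min(s,\mu^{(a)}_j),\qquad f_a(y)=\sum_{i\ge0}f_{a,i}\,y^{-i-1}.
\]
Let $V(\mu)$ be the $\g[t]$-module generated by a vector $u$ of weight $|\mu|$, subject to
\begin{gather}
e_{a,i}u=0\ \ (i\ge0),\qquad h_{a,i}u=0\ \ (i\ge1),\label{rel1}\\
y^{D_{a,s}(\mu)}f_a(y)^su\ \text{ is a polynomial in $y$}\quad(s\ge1).\label{rel2}
\end{gather}
By \cite[Theorem B]{N}, this is the fusion product of the graded limits of the Kirillov--Reshetikhin modules with highest weights $\mu^{(a)}_j\omega_a$. In particular, as a $\g$-module it is their tensor product.

We identify $H_\lambda(\mu)=\mathrm{Hom}_{\g[t]}(V(\mu),\cL_\lambda)$ with the space of vectors of weight $|\mu|$ in $\cL_\lambda$ satisfying \eqref{rel1} and \eqref{rel2}. It is graded, and it is finite-dimensional because $L_{k,\lambda}$ is cyclic over $\g[t]$. Its Hilbert polynomial $X_{\lambda,\mu}(q)$ will be called the level-restricted Kostka polynomial. Put
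\[
[\mu]=\sum_{\lambda\in P_k}X_{\lambda,\mu}(1)\,[\lambda].
\]
We write $\pi_{a,\ell}$ for $[\mu]$ when $\mu$ has the single part $\ell$, of colour $a$. Thus $\pi_{a,0}=1$.

Let $\rho$ be a multipartition with $m_{a,s}$ parts of size $s$ and colour $a$. Define
\[
B_{as,bs'}=\mathrm{sgn}(C_{ab})\min\bigl(|C_{ab}|s',|C_{ba}|s\bigr),\qquad
P_{a,s}(\mu,\rho)=D_{a,s}(\mu)-\sum_{b,s'}B_{as,bs'}m_{b,s'} .
\]
The $P_{a,s}$ are the vacancy numbers. Call $\rho$ \emph{restricted} if $m_{a,s}=0$ for $s>k_a$. We use the following fermionic sum, of the type considered in \cite{HKOTY}:
\[
F(\mu,\mu')=\sum_\rho q^{\frac12\sum B_{as,bs'}m_{a,s}m_{b,s'}-\sum D_{a,s}(\mu')m_{a,s}}
\prod_{a,s}\qb{P_{a,s}(\mu\cup\mu',\rho)+m_{a,s}}{m_{a,s}}.
\]
Here $\rho$ runs over the restricted multipartitions with $\sum_a|\rho^{(a)}|\alpha_a=|\mu|+|\mu'|$. The Gaussian polynomial $\qb{P+m}{m}$ is zero for $P<0$.

For $\lambda\in P_k$, let $\mu_\lambda$ have the single part $\lambda(h_a)$ in each colour $a$. Every non-zero $\g[t]$-submodule of $\cL_{\lambda'}$ contains the highest weight vector. Also, the highest weight vector of $\cL_\lambda$ satisfies the relations of $V(\mu_\lambda)$. Therefore
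\begin{equation}\label{tri}
X_{\lambda,\mu_\lambda}=1,\qquad X_{\lambda',\mu_\lambda}=0\ \text{ unless }\lambda'\le\lambda .
\end{equation}
If $V(\mu_\lambda)$ is irreducible over $\g$, the same argument gives $X_{\lambda',\mu_\lambda}=\delta_{\lambda\lambda'}$.

\begin{proposition}\label{kostka}
\textup{(i)} We have $[\mu]=\prod_{a,j}\pi_{a,\mu^{(a)}_j}$, and $\pi_{a,\ell}=0$ for $\ell>k_a$.

\textup{(ii)} We have $\sum_{\lambda\in P_k}X_{\lambda,\mu}(q)\,X_{\lambda^*,\mu'}(q^{-1})=F(\mu,\mu')$.
\end{proposition}

This is an auxiliary statement. For $\slt$ the polynomials $X_{\lambda,\mu}$ are computed in \cite{FJ1}. In Section \ref{S5} we derive the general case from \cite{AK,DFK,N}.

\subsection{The main theorem}
For each $a$ write
\[
n_a=n_{a,1}+\dots+n_{a,K_a},\qquad n_{a,1}\le\dots\le n_{a,K_a}\le n_{a,1}+1 .
\]
Let $\langle c\rangle_r$ be the partition of $c$ into $r$ parts, possibly zero, which differ by at most one. To an array $\bc=(c_{a,i})_{1\le i\le K_a}$ of non-negative integers we attach the multipartition $\mu(\bc)$ with $\mu(\bc)^{(a)}=\bigcup_i\langle c_{a,i}\rangle_{n_{a,i}}$. It satisfies
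\begin{equation}\label{Dc}
D_{a,s}(\mu(\bc))=\sum_i\min(s\,n_{a,i},c_{a,i}).
\end{equation}
With $\delta_{aij}=2(n_{a,j}-n_{a,i})$, define
\[
d(\bc)=\sum_a\sum_{i<j}\Bigl((c_{a,j}-c_{a,i}-\delta_{aij})^++\bigl(c_{a,i}-(c_{a,j}+1-\delta_{aij})^+\bigr)^+\Bigr).
\]
Finally, set $\Pi_{a,r}=\sum_{\ell=0}^{k_a}\sum_{j=0}^{r-1}\pi_{a,\ell}^{\,r-j}\,\pi_{a,\ell+1}^{\,j}$.

\begin{theorem}\label{main}
Assume that for each $a$ either $K_a$ divides $n_a$ or $k_a\le2$. Then for every $\lambda\in P_k$ we have
\begin{gather}
\chi^{(n,0,K)}_{k,\lambda}=\sum_{0\le c_{a,i}\le k_an_{a,i}}z^{|\mu(\bc)|}\,q^{d(\bc)}\,X_{\lambda,\mu(\bc)}(q),\label{char}\\
\dim L^{(n,0,K)}_{k,\lambda}=\Bigl(\prod_a\prod_{i=1}^{K_a}\Pi_{a,n_{a,i}}:[\lambda]\Bigr).\label{dim}
\end{gather}
Without the assumption, the right hand side of \eqref{dim} is a lower bound for the dimension.
\end{theorem}

By Proposition \ref{kostka} (i), the arrays $\bc$ outside the stated range would contribute zero, and \eqref{char} implies \eqref{dim}. For $\slt$ we have $\pi_\ell=[\ell]$, so Theorem \ref{intro} is a special case.

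\section{Functional realization of dual spaces and character formulas}\label{S3}

\subsection{The dual space as a space of polynomials}
The graded dual of the weight $m$ part of $L^{(n,0,K)}_{k,\lambda}$ is the space $\cH_m$ of vectors of weight $m$ in $\cL_\lambda$ killed by all
\[
e_{a,i}\ (i\ge0),\qquad f_{a,i}\ (i\ge n_a),\qquad h_{a,i}\ (i\ge K_a).
\]
It is stable under the $h_{a,i}$ with $i\ge0$. In this subsection we fix a colour $a$ and omit it from $e,f,h,n,K$. We also write $m$ for $m(h_a)$, and $\bn=(n_1,\dots,n_K)$.

A vector $u\in\cH_m$ generates a finite-dimensional $\g[t]$-module. The group $SL_2(\mathcal O)$ of colour $a$ acts on this module, where $\mathcal O$ is the quotient of $\C[t]$ by a large power of $t$. Upper unitriangular matrices fix $u$. Hence $gu$ is a regular function of the first column of $g$. The first columns fill the complement of a subspace of codimension two in $\mathcal O^2$. Therefore this function extends to a polynomial $\Phi$ on $\mathcal O^2$, homogeneous of degree $m$.

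Set $u(v)=\Phi(v,0)$. For invertible $v$ and any $x\in\mathcal O$ we have
\[
u(v)=\mathrm{diag}(v,v^{-1})\,u,\qquad \Phi(v,xv)=\exp(f\otimes x)\,u(v).
\]
Since $h_iu=0$ for $i\ge K$, the polynomial $u(v)$ depends only on $v$ modulo $t^K$. So we may take $v=v_0+v_1t+\dots+v_{K-1}t^{K-1}$. Differentiating the group action gives
\begin{equation}\label{hact}
h_i\,u(v)=\sum_j v_j\,\frac{\partial u(v)}{\partial v_{j+i}} .
\end{equation}
Since $f(y)=f\otimes(y-t)^{-1}$, we also have, for $\bar v\in\mathcal O$ and a scalar $\varepsilon$,
\begin{equation}\label{key}
\exp\bigl(\varepsilon f(y)\bigr)\,u\bigl((y-t)\bar v\bigr)=\Phi\bigl((y-t)\bar v,\ \varepsilon\bar v\bigr).
\end{equation}
The right hand side is a polynomial in $y$.

Write
\[
v=w+(t-y)g,\qquad w=v(y),\quad g=g_0+\dots+g_{K-2}t^{K-2}.
\]
Then $y,w,g_0,\dots,g_{K-2}$ freely generate $A_K=\C[y,v_0,\dots,v_{K-1}]$. For $\gamma\in\Z^K$, let $I(\gamma)\subset A_K$ be the ideal generated by the monomials
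\[
w^\alpha y^\beta\qquad\text{with}\qquad\beta\ge\sum_{i=1}^K(\gamma_i-\alpha)^+ .
\]
A vector-valued polynomial is said to lie in an ideal if its components do. The $f_i$ commute, and they kill $u(v)$ for $i\ge n$. Hence
\[
\psi_s=y^{sn}f(y)^s\,u(v)
\]
is a polynomial in $y$ and $v$.

\begin{lemma}\label{ideal}
If $K$ divides $n$, or if $s\le2$, then $\psi_s\in I(s\bn)$.
\end{lemma}

\begin{proof}
In \eqref{key} take $\bar v=-g+\tau(y^K-t^K)/(y-t)$, where $\tau$ is a new variable. Then $(y-t)\bar v\equiv\tau y^K+(t-y)g$ modulo $t^K$. So $\psi_s$ becomes divisible by $y^{sn}$ after the substitution $w=\tau y^K$. In other words, every monomial $w^\alpha y^\beta$ of $\psi_s$ satisfies
\begin{equation}\label{val}
K\alpha+\beta\ge sn .
\end{equation}
If $K$ divides $n$, or if $s=1$, then $\sum_i(sn_i-\alpha)^+=(sn-K\alpha)^+$, and we are done.

It remains to treat $s=2$ and $n=rK+\kappa$ with $0<\kappa<K$. Here \eqref{val} is sufficient except when $\alpha=2r+1$, where we need $\beta\ge\kappa$. Consider the polynomial $\Psi=(y_1y_2)^nf(y_1)f(y_2)u(v)$ and substitute
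\[
v=(t-\zeta)\bar v\quad(\deg\bar v\le K-2),\qquad y_i=\zeta+\eta_i .
\]
Then $v(y_i)$ is divisible by $\eta_i$. By \eqref{val} for $s=1$, every monomial $\eta_1^{\alpha_1}\eta_2^{\alpha_2}\zeta^\beta$ of $\Psi$ has $K\alpha_i+\beta\ge n$ for $i=1,2$.

Setting $\eta_1=\eta_2=\eta$ gives $\psi_2$. We claim that its monomials $\eta^\alpha\zeta^\beta$ satisfy
\begin{equation}\label{val2}
\kappa\alpha+\beta\ge2\kappa(r+1).
\end{equation}
For $\alpha\le2r$ this follows from $K\alpha+\beta\ge2n$, which holds by \eqref{val}. For $\alpha=2r+1$ some $\alpha_i$ is at most $r$, so $\beta\ge n-rK=\kappa$. For larger $\alpha$ it is trivial.

Give $w,\eta$ the weight $\kappa$, give $y,\zeta$ the weight $1$, and give the coefficients of $g,\bar v$ the weight $0$. After the substitution, the terms of lowest weight in $g$, $w$ and $y$ are $\bar v$, $\eta\bar v(0)$ and $\zeta$ (or $\zeta+\eta$ if $\kappa=1$). These are algebraically independent. So the substitution preserves the lowest weight of every polynomial, and \eqref{val2} also holds for the monomials $w^\alpha y^\beta$ of $\psi_2$. For $\alpha=2r+1$ it gives $\beta\ge\kappa$.
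\end{proof}

Order the monomials $v^{\bb}=v_0^{b_0}\cdots v_{K-1}^{b_{K-1}}$ lexicographically by $(b_0,b_1,\dots)$. The next statement is proved in Section \ref{S4}.

\begin{proposition}\label{rec}
There is a bijection $\bb\mapsto\bc$ of $\Z_{\ge0}^K$, with $\sum b_j=\sum c_i$ and $\sum jb_j=d(\bc)$, which has the following property. Suppose that $K$ divides $n$ or that $s\le2$. Let $\psi\in I(s\bn)$ contain no monomial in $v$ smaller than $v^\bb$. Then the coefficient of $v^\bb$ in $\psi$ is divisible by $y^{\sum_i(sn_i-c_i)^+}$.
\end{proposition}

\subsection{Filtration of the dual space}
Now apply to $u\in\cH_m$ the diagonal matrices of all colours. We obtain a polynomial $\sum_\bb v^\bb u_\bb$ in variables $v_{a,j}$, $0\le j<K_a$. It is homogeneous of degree $m(h_a)$ in colour $a$, and its coefficients lie in $\cH_m$. Order the exponents $\bb=(b_{a,j})$ lexicographically, one colour after another. The subspaces
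\[
\Gamma_\bb=\{u\in\cH_m:\ u_{\bb'}=0\text{ for all }\bb'<\bb\}
\]
form a finite filtration of $\cH_m$. Let $\bc$ correspond to $\bb$, colour by colour, under Proposition \ref{rec}. The map $u\mapsto u_\bb$ lowers the degree by $\sum jb_{a,j}=d(\bc)$.

\begin{lemma}\label{lead}
Under the assumption of Theorem \ref{main}, if $u\in\Gamma_\bb$ then $u_\bb\in H_\lambda(\mu(\bc))$.
\end{lemma}

\begin{proof}
We may assume that $u_\bb\ne0$. Fix a colour $a$. Apply the diagonal matrices of the other colours first, and extract the coefficient prescribed by $\bb$. This gives a vector of $\cH_m$, which we again call $u$. Then $u_\bb$ is the lowest coefficient of the polynomial $u(v)$ of the previous subsection, whose notation we resume.

For $i\ge1$, formula \eqref{hact} expresses $h_iu_\bb$ through coefficients of smaller monomials. So $h_iu_\bb=0$, and \eqref{rel1} holds. By Lemma \ref{ideal}, Proposition \ref{rec} and \eqref{Dc}, relation \eqref{rel2} holds for $s\le2$, and for all $s$ if $K$ divides $n$.

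It remains to check $s\ge3$ when $k_a\le2$. Apply \eqref{key} to the vector $u_\bb$, with $\bar v=1$. In view of \eqref{rel1} it reads
\begin{equation}\label{top}
y^m\exp\bigl(\varepsilon f(y)\bigr)u_\bb=\Phi(y-t,\varepsilon),
\end{equation}
where $\Phi$ now belongs to $u_\bb$. So $y^mf(y)^su_\bb$ is a polynomial for all $s$. If all $c_i\le2n_i$, then $D_{a,s}(\mu(\bc))=m$ for $s\ge2$, and the proof is complete.

Suppose that some $c_i>2n_i$. Then $m>2$ and $D_{a,2}(\mu(\bc))<m$. So the coefficient of $\varepsilon^2$ in \eqref{top} vanishes at $y=0$. Since
\[
\Phi(-t,\varepsilon)=\varepsilon^m\exp(-e_1/\varepsilon)\,\Phi(0,1),
\]
we get $e_1^{m-2}\Phi(0,1)=0$. But $\Phi(0,1)$ is a non-zero vector on which $[e_1,f_{-1}]=h_0+k_a$ acts by $k_a-m\le-(m-2)$. This is impossible in an integrable module over the $\slt$ generated by $e_1$ and $f_{-1}$.
\end{proof}

The map $u\mapsto u_\bb$ is injective on the corresponding quotient of the filtration. Hence, coefficient by coefficient,
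\begin{equation}\label{upper}
\mathrm{ch}_q\,\cH_m\le\sum_{|\mu(\bc)|=m}q^{d(\bc)}X_{\lambda,\mu(\bc)}(q).
\end{equation}

\subsection{Deformation of the subalgebra}
Here the $K_a$ are arbitrary. We use the multiplicative formula of \cite[Theorem 2.9]{FJ1} in the following form. Place modules $V(\mu^1),\dots,V(\mu^R)$ at distinct points of $\C$ by shifting $t$. Then the space of $\g[t]$-maps from their tensor product to the full dual of $L_{k,\lambda}$ has dimension $([\mu^1]\cdots[\mu^R]:[\lambda])$. The tensor product is generated by the product of the cyclic vectors \cite{FL}.

Choose distinct points $z_{a,i}\in\C$. Let $\ga'$ be generated by the spaces
\[
e_a\otimes\prod_i(t-z_{a,i})^{n_{a,i}}\,\C[t],\qquad f_a\otimes\C[t],\qquad h_a\otimes\prod_i(t-z_{a,i})\,\C[t].
\]
The terms of top degree of these generators include all the generators of $\ga$. So the associated graded space of $\ga'L_{k,\lambda}$ contains $\ga L_{k,\lambda}$, and
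\[
\dim\cH_m\ge\dim\,(L_{k,\lambda}/\ga'L_{k,\lambda})_m .
\]

Given $\bc$, place at $z_{a,i}$ the module attached to the partition $\langle c_{a,i}\rangle_{n_{a,i}}$ of colour $a$. By \eqref{rel1} and the case $s=1$ of \eqref{rel2}, the product of the cyclic vectors is killed by $\sigma(\ga')$. Its images in the full dual are therefore functionals on $L_{k,\lambda}/\ga'L_{k,\lambda}$, of weight $|\mu(\bc)|$. By the multiplicative formula and Proposition \ref{kostka} (i), they form a space of dimension $X_{\lambda,\mu(\bc)}(1)$.

On this space $h_a\otimes p(t)$ acts by $\sum_ic_{a,i}\,p(z_{a,i})$. Hence the spaces for different $\bc$ are linearly independent, and
\[
\dim\cH_m\ge\sum_{|\mu(\bc)|=m}X_{\lambda,\mu(\bc)}(1).
\]
This is the last assertion of Theorem \ref{main}. It also forces equality in \eqref{upper}, which proves \eqref{char}.\qed

\subsection{Characters of coinvariants}
By Proposition \ref{kostka} (ii) and \eqref{tri},
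\[
X_{\lambda,\mu}(q)=F(\mu,\mu_{\lambda^*})-\sum_{\lambda'<\lambda}X_{\lambda',\mu}(q)\,X_{\lambda'^*,\mu_{\lambda^*}}(q^{-1}).
\]
This determines every polynomial in \eqref{char}, by induction on the height of $\lambda$. The correction terms vanish when $V(\mu_{\lambda^*})$ is irreducible over $\g$. In that case \eqref{char} is a single fermionic sum without signs. This covers the vacuum module for every $\g$, the weights $\ell\omega_a$ in type $A$, and so all integrable modules for $\slt$.

When $K$ divides $n$, the multipartition $\mu(\bc)$ depends only on the partition $\nu$ obtained by sorting $\bc$. Let $\nu'$ be its conjugate, and put $\nu'_0=K$. At the end of Section \ref{S4} we show that the sum of $q^{d(\bc)}$ over the rearrangements of $\nu$ is the $q$-multinomial
\begin{equation}\label{multi}
Q_{K,\nu}(q)=\prod_{j\ge0}q^{(K-\nu'_j)\nu'_{j+1}}\qb{\nu'_j}{\nu'_{j+1}} .
\end{equation}
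Together with \eqref{subst}, this gives the following formula.

\begin{corollary}\label{sl2}
Let $\g=\slt$ and $M+N=rK$. Then
\begin{multline*}
\chi^{(M,N,K)}_{k,l}=\sum_{\nu,\,m_1,\dots,m_k}z^{|\nu|-kN}\,
q^{\frac{N(kN-2|\nu|)}4+\frac{l'^2-l^2}{4k}}\,Q_{K,\nu}(q)\\
\times q^{\sum\min(s,s')m_sm_{s'}-\sum\min(s,l')m_s}\prod_{s=1}^k\qb{P_s+m_s}{m_s}.
\end{multline*}
Here $\nu$ has at most $K$ parts, each at most $rk$. The integers $m_s\ge0$ satisfy $2\sum sm_s=|\nu|+l'$, and
\[
P_s=\sum_i\min(rs,\nu_i)+\min(s,l')-2\sum_{s'}\min(s,s')m_{s'} .
\]
\end{corollary}

For $r=1$ this is the character considered in \cite{III}, in a form of the kind found in \cite{FJ2}.

\section{Recursion for the ideals $I(\gamma)$}\label{S4}
In this section we prove Proposition \ref{rec} and formula \eqref{multi}.

\subsection{Division and restriction}
We put $A_0=I(\emptyset)=\C[y]$. Setting $v_0=0$ means writing $v=tv'$, and this defines a map $A_K\to A_{K-1}$.

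\begin{lemma}\label{steps}
Let $\gamma_i$ be a largest entry of $\gamma$. Let $\gamma^-$ be obtained by lowering this entry by one, and $\gamma'$ by deleting it.

\textup{(i)} If $v_0\psi\in I(\gamma)$, then $\psi\in I(\gamma^-)$.

\textup{(ii)} If $\psi\in I(\gamma)$, then $\psi|_{v_0=0}\in y^{\gamma_i^+}I(\gamma')$.
\end{lemma}

\begin{proof}
(i) If $K=1$, then $v_0=w$ and the claim is clear. Let $K\ge2$, so that $v_0=w-yg_0$. Since $\gamma_i$ is largest,
\[
\sum_j(\gamma^-_j-\alpha)^+=\Bigl(\sum_j(\gamma_j-\alpha)^+-1\Bigr)^+ .
\]
Hence $y\phi\in I(\gamma)$ if and only if $\phi\in I(\gamma^-)$. We also have $wI(\gamma^-)\subset I(\gamma)$.

Write $\psi=\sum_j\psi_jg_0^j$ with $\psi_j$ independent of $g_0$. The generators of $I(\gamma)$ do not involve $g_0$, so $w\psi_j-y\psi_{j-1}\in I(\gamma)$ for all $j$. Thus $\psi_j\in I(\gamma^-)$ implies $\psi_{j-1}\in I(\gamma^-)$. The claim follows by descending induction on $j$.

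(ii) We have $w=yw'$ with $w'=v'(y)$. So $w^\alpha y^\beta$ goes to $w'^{\alpha}y^{\alpha+\beta}$. It remains to note that $\alpha+(\gamma_i-\alpha)^+\ge\gamma_i^+$.
\end{proof}

\subsection{The bijection}
Given $\bb$, form the word
\[
\mathsf A^{b_0}\,\mathsf R\,\mathsf A^{b_1}\,\mathsf R\cdots\mathsf A^{b_{K-1}}\,\mathsf R .
\]
Start with counters $c_1=\dots=c_K=0$, all active. At each moment, the \emph{current} counter is the active one for which the pair $(c_i-2n_i,\,i)$ is lexicographically smallest. Read the word from left to right. The letter $\mathsf A$ raises the current counter by one, and $\mathsf R$ makes it inactive. Let $\bc$ be the final values.

Label each letter by $(i,c)$, where $i$ is current when the letter is read and $c$ is the value of that counter. The labels are the pairs with $0\le c\le c_i$, and they appear in increasing order of $(c-2n_i,\,i)$. The letter is $\mathsf R$ exactly when $c=c_i$. This recipe recovers a word from any $\bc$. So $\bb\mapsto\bc$ is a bijection, and clearly $\sum b_j=\sum c_i$.

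The number $\sum jb_j$ counts the pairs in which an $\mathsf R$ precedes an $\mathsf A$. Let $i<j$ and $\delta=2(n_j-n_i)$. The letter $\mathsf R$ of counter $i$ precedes the letters $(j,c)$ with $c\ge c_i+\delta$. The letter $\mathsf R$ of counter $j$ precedes the letters $(i,c)$ with $c\ge(c_j+1-\delta)^+$. Counting the letters $\mathsf A$ among these gives $\sum jb_j=d(\bc)$.

\begin{proof}[Proof of Proposition \ref{rec}]
We first check that the current counter maximizes $sn_i-c_i$ among the active ones. This is clear if all $n_i$ are equal, or if $s=2$. Let $s=1$, let $i$ be current and let $j$ be active. Then $2n_j-c_j\le2n_i-c_i$, which settles the case $n_j\ge n_i$. If $n_j=n_i-1$, then $j<i$, so the inequality is strict. Again $n_j-c_j\le n_i-c_i$.

Now read the word. At each $\mathsf A$, divide $\psi$ by the first remaining variable $v_j$. At each $\mathsf R$, set that variable to zero. The divisions are possible because no monomial smaller than $v^\bb$ occurs. At the end we are left with the coefficient of $v^\bb$.

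By Lemma \ref{steps} and induction, at each stage the polynomial lies in
\[
\prod_{i\text{ inactive}}y^{(sn_i-c_i)^+}\cdot I\bigl((sn_i-c_i)_{i\text{ active}}\bigr).
\]
When all counters are inactive, this is the assertion.
\end{proof}

If the $n_i$ are not all equal, then in general no counter maximizes $sn_i-c_i$ for $s=1$ and $s=3$ at once. This is why the argument stops at $k_a=2$ when $K_a$ does not divide $n_a$.

Finally, suppose that all $n_i$ are equal and that $\bc$ is a rearrangement of $\nu$. The letters with labels $(i,j)$, for fixed $j$, form a block of length $\nu'_j$. This block contains $\nu'_{j+1}$ letters $\mathsf A$, in arbitrary positions. It is preceded by $K-\nu'_j$ letters $\mathsf R$. Counting the pairs inside each block and between blocks gives \eqref{multi}.

\section{Level-restricted Kostka polynomials}\label{S5}
In this section we prove Proposition \ref{kostka}. We use the filtration of \cite{FS,III}, in the form given in \cite{AK}.

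\subsection{Correlation functions}
Take distinct points $z_1,\dots,z_R\in\mathbb P^1$ and multipartitions $\mu^1,\dots,\mu^R$ with union $\mu$. Let $\widehat V_i$ be the level $k$ module induced from $V(\mu^i)$. Let $\mathcal I$ be the space of functionals on $\bigotimes\widehat V_i$ invariant under the $\g$-valued rational functions with poles at the $z_i$. Restriction identifies $\mathcal I$ with the space of $\g$-invariant functionals on $\bigotimes V(\mu^i)$.

We may assume that $|\mu|=\sum j_a\alpha_a$ with integers $j_a$, since otherwise all the spaces and sums below vanish. The combinatorial Kirillov--Reshetikhin conjecture, whose proof was completed in \cite{DFK}, gives
\begin{equation}\label{KR}
\dim\mathcal I=\sum_\rho\mathsf m_\rho,\qquad \mathsf m_\rho=\prod_{a,s}\binom{P_{a,s}(\mu,\rho)+m_{a,s}}{m_{a,s}} .
\end{equation}
Here $\rho$ runs over all multipartitions with $|\rho^{(a)}|=j_a$, and $\mathsf m_\rho=0$ if some vacancy number is negative. It is enough to test the vacancy numbers with $m_{a,s}>0$. Indeed, $P_{a,s}$ vanishes for $s=0$ and for large $s$, and it is concave in $s$ away from the parts of $\rho^{(a)}$.

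We recall some standard facts \cite{FZ,TUY}. The maximal submodule $J$ of the induced vacuum module is generated by $\upsilon=f_{a,-1}^{k+1}|0\rangle$, for any long simple root $\alpha_a$. The space $U(\g)\upsilon$ is killed by $t\g[t]$. The quotient of $\widehat V_i$ by the images of the fields attached to $J$ is a direct sum of modules $\cL_\lambda$. It is therefore $\bigoplus_\lambda H_\lambda(\mu^i)^*\otimes\cL_\lambda$. Let $\mathcal C\subset\mathcal I$ consist of the functionals which descend to these quotients. By the fusion rule,
\begin{equation}\label{TUY}
\dim\mathcal C=([\mu^1]\cdots[\mu^R]:[0]).
\end{equation}

For $\phi\in\mathcal I$, insert $j_a$ copies of the full current of $f_a$ for each $a$, and evaluate on the product of the cyclic vectors. This gives a rational function $G_\phi$, symmetric in the variables of each colour. The map $\phi\mapsto G_\phi$ is injective, since the $f_{a,i}$ generate each $V(\mu^i)$ from its cyclic vector. The function has two further properties; the first expresses the Serre relations \cite{FS,AK}, and the second follows from \eqref{rel2}.
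\begin{itemize}
\item[(a)] Away from the $z_i$, the only poles are simple poles along the diagonals $y=y'$, where $y,y'$ have adjacent colours. After multiplication by all such differences, $G_\phi$ vanishes whenever $1-C_{ab}$ variables of colour $a$ equal a variable of an adjacent colour $b$.
\item[(b)] If $s$ variables of colour $a$ are set equal to $y$, then $G_\phi\,(dy)^s$ has a pole of order at most $D_{a,s}(\mu^i)$ at $z_i$. It is regular at infinity if that point is not marked.
\end{itemize}

\begin{lemma}\label{level}
We have $\phi\in\mathcal C$ if and only if, for every $a$, the function $G_\phi$ vanishes when $k_a+1$ variables of colour $a$ coincide.
\end{lemma}

\begin{proof}
The $(k_a+1)$-st power of the full current of $f_a$ is zero on integrable modules. This proves one direction.

Conversely, extend $\phi$ by placing the induced vacuum module at a new point $y$. Use the vanishing for a long root, and expand the remaining variables near the $z_i$. This shows that the extension is zero on $\upsilon\otimes\bigotimes V(\mu^i)$. By $\g$-invariance it is zero on $U(\g)\upsilon\otimes\bigotimes V(\mu^i)$. This space generates $J\otimes\bigotimes\widehat V_i$ under the rational functions with poles at $y$ and the $z_i$. So the extension vanishes on $J\otimes\bigotimes\widehat V_i$. Expanding in $y$ near each $z_i$, we get $\phi\in\mathcal C$.
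\end{proof}

\subsection{Filtration by evaluation maps}
Order the partitions of each $j_a$ lexicographically. Extend the product of these orders to a total order in which the restricted multipartitions come first. Let $\varphi_\rho$ identify the variables in clusters, one for each part of $\rho$. We index the clusters by $p$. If $p$ has colour $a$ and size $s$, the subscript $p$ stands for $(a,s)$ in $B$, $D$ and $P$.

\begin{lemma}\label{gordon}
Suppose that $\varphi_{\rho'}G_\phi=0$ for all $\rho'>\rho$. Then
\begin{equation}\label{eval}
\varphi_\rho G_\phi=g\cdot\prod_{p<p'}(y_p-y_{p'})^{B_{p,p'}}\prod_p\prod_{z_i\ne\infty}(y_p-z_i)^{-D_p(\mu^i)},
\end{equation}
where $g$ is a polynomial, symmetric in clusters of equal colour and size, with $\deg_{y_p}g\le P_p(\mu,\rho)$.
\end{lemma}

\begin{proof}
Let $p,p'$ have the same colour and sizes $s\ge s'$. Leave the variables of $p'$ free. Setting one of them equal to $y_p$ gives an evaluation larger than $\rho$, hence zero. Differentiate this identity in $y_p$ and use symmetry. It follows that the zero is at least double. Identifying the $s'$ variables gives a zero of order at least $2s'$.

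Let $p,p'$ have adjacent colours $a,b$ and sizes $s,s'$. Fix a variable $y'$ of $p'$. Expand the numerator in (a) in the $s$ differences between the variables of $p$ and $y'$. Each monomial involves at least $s-|C_{ab}|$ of them. So, after the variables of $p$ are identified, the pole at $y_p=y'$ has order at most $|C_{ab}|$. The pole at $y_p=y_{p'}$ thus has order at most $|C_{ab}|s'$. By symmetry it also has order at most $|C_{ba}|s$.

The remaining factors and the degree bound follow from (b).
\end{proof}

The kernels of the maps $\varphi_\rho$ define a filtration of $\mathcal I$. By Lemma \ref{gordon}, the quotient attached to $\rho$ has dimension at most $\mathsf m_\rho$. By \eqref{KR} equality holds for every $\rho$. So every polynomial $g$ allowed by the lemma occurs. By Lemma \ref{level}, $\mathcal C$ is a term of the filtration, and
\[
\dim\mathcal C=\sum_{\rho\text{ restricted}}\mathsf m_\rho .
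\]

\begin{proof}[Proof of Proposition \ref{kostka}]
(i) The last formula shows that \eqref{TUY} depends only on the union of the $\mu^i$. Hence, for every $\mu$ and every $\lambda\in P_k$,
\[
\bigl([\mu]\,[\mu_\lambda]:[0]\bigr)=\Bigl(\prod_{a,j}\pi_{a,\mu^{(a)}_j}\cdot[\mu_\lambda]:[0]\Bigr).
\]
By \eqref{tri} the $[\mu_\lambda]$ form a basis of the Verlinde algebra, and the pairing $(xx':[0])$ is non-degenerate. This gives the product formula.

If $\mu$ has the single part $\ell$ of colour $a$, then $f_{a,1}$ kills $H_\lambda(\mu)$, and $[f_{a,1},e_{a,-1}]$ acts on it by $k_a-\ell$. By integrability, $H_\lambda(\mu)=0$ for $\ell>k_a$.

(ii) Place $V(\mu)$ at $0$ and $V(\mu')$ at $\infty$. Then $\mathcal C=\bigoplus_\lambda H_\lambda(\mu)\otimes H_{\lambda^*}(\mu')$. A product of vectors of degrees $d$ and $d'$ gives a function $G_\phi$ which is homogeneous of degree $d'-d-\sum j_a$. Since $\sum j_a=\frac12\sum_pB_{p,p}$, comparison with \eqref{eval} yields
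\[
d-d'=\frac12\sum_{p,p'}B_{p,p'}-\sum_pD_p(\mu')+\Bigl(\sum_pP_p(\mu\cup\mu',\rho)-\deg g\Bigr).
\]
As $g$ runs over a homogeneous basis of the allowed polynomials, the bracket has generating function $\prod_{a,s}\qb{P_{a,s}+m_{a,s}}{m_{a,s}}$. Summing over the restricted $\rho$ gives $F(\mu,\mu')$.
\end{proof}

\end{document}
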